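\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rem}{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\FP}{\mathcal{FP}}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Antidiagonal term orders for skew-symmetric\\ matrix Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg and Pawlowski showed that certain block Pfaffians form a Gr\"obner basis for the ideal of a skew-symmetric matrix Schubert variety under one reverse lexicographic term order. They left open whether this remains true for other antidiagonal term orders.

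We determine exactly which antidiagonal orders have this property for all of the varieties. Every antidiagonal order does for matrices of size at most seven. In each larger size some do not, and the failures are detected by a pair of quadratic inequalities. Whenever the property holds, we compute the initial ideals, which are square-free and Cohen--Macaulay but can depend on the order. We also characterize, among all term orders, those whose initial ideals are the ones described by fpf-involution pipe dreams.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix an algebraically closed field $\KK$ and let $[n]=\{1,2,\dots,n\}$. Invertible lower triangular matrices act by $g\cdot A=gAg^T$ on the space of $n\times n$ skew-symmetric matrices over $\KK$ with zero diagonal. The orbit closures are the \emph{skew-symmetric matrix Schubert varieties}. They are indexed by the set $\I_n$ of involutions of $[n]$, and the variety of $z\in\I_n$ is
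\[
X_z=\{A:\rank A_{[i][j]}\le r_z(i,j)\text{ for all }i,j\in[n]\},
\qquad r_z(i,j):=|\{k\le i: k\neq z(k)\le j\}|.
\]
Here $A_{ST}$ is the submatrix with rows $S$ and columns $T$. Let $R$ be the polynomial ring over $\KK$ with one variable $u_{ij}=u_{ji}$ for each two-element subset $\{i,j\}\subseteq[n]$. Let $\U$ be the skew-symmetric matrix with $\U_{ij}=u_{ij}$ for $i>j$, and let $I_z\subseteq R$ be the prime ideal of $X_z$.

For ordinary matrix Schubert varieties, Knutson and Miller \cite{KM} proved that the defining minors are a Gr\"obner basis under every antidiagonal term order. Marberg and Pawlowski obtained a skew-symmetric version of this theorem for one term order. It involves a set $\G_z$ of Pfaffians of block matrices and a square-free monomial ideal $J_z$, which are reviewed in Section~\ref{ss-sect}.

\begin{thm}[\cite{MP}]
For the reverse lexicographic term order and each $z\in\I_n$, the set $\G_z$ is a Gr\"obner basis of $I_z$ and $\init(I_z)=J_z$. The ideal $J_z$ is the Stanley--Reisner ideal of a shellable complex, and its minimal primes are indexed by the fpf-involution pipe dreams of \cite{HMP}.
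\end{thm}

The introduction of \cite{MP} reports experiments suggesting that $\G_z$ may be a Gr\"obner basis for other antidiagonal orders, and notes that the methods used there do not prove this. The purpose of this article is to decide when it is true.

Following De Negri and Sbarra \cite{DS}, we call a term order on $R$ \emph{antidiagonal} if the initial monomial of each Pfaffian $\pf(\U_{SS})$, with $S=\{s_1<\dots<s_{2k}\}$, is $u_{s_1s_{2k}}u_{s_2s_{2k-1}}\cdots u_{s_ks_{k+1}}$. Equivalently,
\begin{equation}\label{anti-eq}
u_{ad}u_{bc}>u_{ac}u_{bd}\quad\text{and}\quad u_{ad}u_{bc}>u_{ab}u_{cd}\qquad\text{for all }a<b<c<d\le n.
\end{equation}
We call the order \emph{strongly antidiagonal} if in addition
\begin{equation}\label{strong-eq}
u_{ac}u_{bd}>u_{ab}u_{cd}\qquad\text{for all }a<b<c<d<n.
\end{equation}
This holds, for instance, if every minor $\det(\U_{ST})$ with $S\cap T=\emptyset$ has its antidiagonal term as initial term. Our first result extends the theorem above to all strongly antidiagonal orders, and shows that it extends to no other term order.

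\begin{thm}[See Section~\ref{sum-sect}]\label{main1}
For an arbitrary term order on $R$, the following are equivalent:
\begin{enumerate}[(a)]
\item The order is strongly antidiagonal.
\item One has $\init(I_z)=J_z$ for all $z\in\I_n$.
\item One has $\init(I_y+I_z)=\init(I_y)+\init(I_z)$ for all $y,z\in\I_n$.
\end{enumerate}
When these conditions hold, $\G_z$ is a Gr\"obner basis of $I_z$ for all $z\in\I_n$.
\end{thm}

For the remaining antidiagonal orders some initial ideal differs from $J_z$, but $\G_z$ may still be a Gr\"obner basis. Our second result says precisely when this happens for all $z$.

\begin{thm}[See Theorems~\ref{positive-thm} and \ref{negative-thm}]\label{main2}
Fix an antidiagonal term order on $R$. Then $\G_z$ is a Gr\"obner basis of $I_z$ for all $z\in\I_n$ if and only if there are no integers $3\le a<b\le n-4$ with
\begin{equation}\label{double-eq}
u_{a-2,a-1}\,u_{ab}>u_{a-2,a}\,u_{a-1,b}
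\quad\text{and}\quad
u_{ab}\,u_{b+1,b+2}>u_{a,b+1}\,u_{b,b+2}.
\end{equation}
In this case $\init(I_z)$ is the square-free ideal $J^F_z$ of Definition~\ref{JF-def}, where $F$ is the set of flips of the order, and $R/\init(I_z)$ is Cohen--Macaulay.
\end{thm}

Thus every antidiagonal order works when $n\le7$. For each $n\ge8$ there are antidiagonal orders that do not; see Example~\ref{orders-ex}.

Several families of Pfaffian ideals were previously understood for all antidiagonal orders. These include the ideals of Pfaffians of a fixed size \cite{HT}, the cogenerated ideals classified by De Negri and Sbarra \cite{DS}, and the ladder ideals of Gorla, Migliore, and Nagel \cite{GMN}. In those cases Pfaffians of the form $\pf(\U_{SS})$ already give a Gr\"obner basis, so the initial ideal is the same for every antidiagonal order. Term orders of other kinds are studied in \cite{JW,RU}, and the inductive method of \cite{MP} is developed further in \cite{MP2}.

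The transition argument of \cite{MP} relies on identities like those in Theorem~\ref{main1}(c), so it does not adapt to Theorem~\ref{main2}. We instead take the Hilbert function of $I_z$ from \cite{MP} and modify $J_z$ by reversing one quadratic inequality at a time. Comparing two monomial ideals through a binomial ideal in this way is familiar from the study of toric Hilbert schemes \cite{MT}. The work lies in verifying Buchberger's criterion, which we do with a version of the classical device of switching lattice paths.

Two questions are not settled here. We do not know whether the new initial complexes in Theorem~\ref{main2} are shellable, or whether $\init(I_z)$ is always square-free for the antidiagonal orders that the theorem excludes.

\section{Preliminaries}

We assume $n\ge4$, since otherwise each $I_z$ is generated by variables and our theorems are trivial. We write $\init(f)$ for the largest monomial of a nonzero polynomial $f$. The \emph{multidegree} of $u_{ij}$ is the sum of the $i$th and $j$th standard basis vectors of $\ZZ^n$.

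\subsection{Skew-symmetric matrix Schubert varieties}\label{ss-sect}

A \emph{chain} is a nonempty sequence $C=(a_1,b_1),\dots,(a_q,b_q)$ of off-diagonal positions in $[n]\times[n]$ with $a_1<\dots<a_q$ and $b_1>\dots>b_q$. It is \emph{forbidden} for $z\in\I_n$ if $C\subseteq[i]\times[j]$ and $|C|>r_z(i,j)$ for some $i,j\in[n]$. The transpose of a forbidden chain is forbidden, as $r_z$ is symmetric. Let
\[
A'=\{a_k:(b_k,a_k)\notin C\},\qquad B=\{b_1,\dots,b_q\},\qquad
f_C=\pf\begin{bmatrix}\U_{BB}&\U_{BA'}\\ \U_{A'B}&0\end{bmatrix},
\]
and let $u_C$ be the product of the distinct variables among the $u_{a_kb_k}$. The chain is \emph{untwisted} if there are no indices $k<l$ with $b_l<a_k<a_l<b_k$.

Consider the chains with $C\subseteq[i]\times[j]$ and $|C|=r_z(i,j)+1$ for some $i\ge j$. The ideal $J_z$ is generated by their monomials $u_C$. The set $\G_z$ consists of the Pfaffians $f_C$ of those that are untwisted.

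In \cite{MP} these objects are indexed by the fixed-point-free involution $\hat z$ that has the $2$-cycles of $z$, matches the $k$th fixed point of $z$ with $n+k$, and pairs the remaining positive integers consecutively. Write $\FP(z)$ for the set of fpf-involution pipe dreams of $\hat z$. We will not need their definition. The following statement collects the general results that we use from \cite{MP}.

\begin{thm}[{\cite[\S3.5, \S4.1, \S4.3, \S4.4]{MP}}]\label{MP-thm}
Let $y,z\in\I_n$.
\begin{enumerate}[(a)]
\item For the graded reverse lexicographic order with $u_{21}>u_{31}>u_{32}>u_{41}>\cdots$, the set $\G_z$ is a Gr\"obner basis of $I_z$ and $\init(I_z)=J_z$.
\item The ideal $J_z=\bigcap_{D\in\FP(z)}(u_{ij}:(i,j)\in D)$ is the Stanley--Reisner ideal of a pure shellable complex. Its height is the number of pairs $(i,j)$ with $j<i<\hat z(j)$ and $j<\hat z(i)$.
\item One has $J_y+J_z=\bigcap_v J_v$, where $v\in\I_n$ ranges over the involutions with $r_v\le\min(r_y,r_z)$.
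\end{enumerate}
\end{thm}

We will need to pass to submatrices. For $V\subseteq[n]$, let $R_V$ be the subring generated by the $u_{ij}$ with $i,j\in V$. Identify $V$ with $[\,|V|\,]$ in increasing order. If $z\in\I_n$ fixes every point outside $V$, then write $\bar z\in\I_{|V|}$ for its restriction to $V$.

\begin{lem}\label{restrict-lem}
Suppose $y,z\in\I_n$ fix every point outside $V$. Fix a term order on $R$ and restrict it to $R_V$. If $\G_z$ is a Gr\"obner basis of $I_z$, then $\G_{\bar z}$ is a Gr\"obner basis of $I_{\bar z}$. If $\init(I_y+I_z)=\init(I_y)+\init(I_z)$, then the same identity holds for $\bar y$ and $\bar z$.
\end{lem}

\begin{proof}
The projection $R\to R_V$ that sends the other variables to zero either fixes or kills each multihomogeneous polynomial. Hence $\init(I)\cap R_V=\init(I\cap R_V)$ for each multihomogeneous ideal $I$, and $I\cap R_V$ is the image of $I$. Since $r_z(i,j)=r_{\bar z}(|V\cap[i]|,|V\cap[j]|)$, the nonzero elements of $\G_z\cap R_V$ are those of $\G_{\bar z}$. Therefore $I_z\cap R_V=I_{\bar z}$ and $(I_y+I_z)\cap R_V=I_{\bar y}+I_{\bar z}$. Both claims follow.
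\end{proof}

\subsection{Antidiagonal term orders}

A \emph{triple} will mean a tuple $(s,g,t)$ with $1\le s<g$ and $g+1<t\le n$. Its \emph{center} is $g$, its \emph{left arc} is $\{s,g\}$, and its \emph{right arc} is $\{g+1,t\}$. It is a \emph{flip} of a given term order if
\[
u_{sg}\,u_{g+1,t}>u_{s,g+1}\,u_{gt}.
\]

\begin{defn}
A \emph{flip set} is a set $F$ of triples with these properties:
\begin{enumerate}
\item[(F1)] If $(s,g,t)\in F$, then $F$ contains every triple $(s',g,t')$ with $s\le s'$ and $t'\le t$.
\item[(F2)] For no $g$ does $F$ contain both $(g-1,g,g+3)$ and $(g-1,g+1,g+3)$.
\end{enumerate}
A \emph{double arc} of $F$ is a pair that is the left arc of one element of $F$ and the right arc of another.
\end{defn}

A term order extends uniquely to an ordering of the group of Laurent monomials, and we use this extension freely.

\begin{lem}\label{flip-lem}
Fix an antidiagonal term order. If $a<b<c<d$ and $c>b+1$, then $u_{ac}u_{bd}>u_{ab}u_{cd}$. Moreover, the flips of the order form a flip set.
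\end{lem}

\begin{proof}
Choose $b<m<c$. Multiplying $u_{ac}u_{bm}>u_{ab}u_{mc}$ by $u_{bd}u_{mc}>u_{bm}u_{cd}$ gives the first claim.

Let $\rho(v)=u_{v,g+1}/u_{vg}$. By \eqref{anti-eq}, $\rho$ is decreasing on $\{1,\dots,g-1\}$ and on $\{g+2,\dots,n\}$. As $(s,g,t)$ is a flip exactly when $\rho(t)>\rho(s)$, property (F1) holds. For (F2), relabel $g-1,\dots,g+3$ as $1,\dots,5$. The two flips would give $u_{12}u_{35}>u_{13}u_{25}$ and $u_{13}u_{45}>u_{14}u_{35}$. Their product gives $u_{12}u_{45}>u_{14}u_{25}$, contrary to the first claim.
\end{proof}

By (F1), condition \eqref{double-eq} says that $\{a,b\}$ is a double arc of the set of flips. By the lemma, an antidiagonal order is strongly antidiagonal if and only if all of its flips have center $n-2$.

Let $S_g=[g-1]\cup\{g+1\}$ for $2\le g\le n-2$. Given a monomial $m$, let $\kappa_g(m)$ be the number of its factors $u_{ij}$ with exactly one index in $S_g$. For $s<t$, let $N_{st}(m)$ be the number of its factors $u_{ij}$ with $i\le s$ and $j\ge t$. Factors are counted with multiplicity. The next lemma is a variant of the description of the extreme rays of the cone of Monge matrices in \cite{RW}.

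\begin{lem}\label{cone-lem}
Let $m,m'$ be monomials of the same multidegree with $N_{st}(m)\ge N_{st}(m')$ for all $s<t$ and $\kappa_g(m)\ge\kappa_g(m')$ for all $g$. Then $m\ge m'$ in every antidiagonal term order.
\end{lem}

\begin{proof}
The Laurent monomials of multidegree zero form a free abelian group of rank $\binom n2-n$. It contains the $\binom n2-n$ elements
\[
\mu_{st}=\frac{u_{st}\,u_{s+1,t-1}}{u_{s,t-1}\,u_{s+1,t}}\quad(t-s\ge3),
\qquad
\nu_g=\frac{u_{g-1,g+2}\,u_{g,g+1}}{u_{g-1,g}\,u_{g+1,g+2}}\quad(2\le g\le n-2),
\]
all of which exceed $1$. Extend $N_{st}$ and $\kappa_g$ to homomorphisms on Laurent monomials. Then $N_{s't'}(\mu_{st})$ is $1$ if $(s',t')=(s,t)$ and $0$ otherwise, and $N_{st}(\nu_g)=0$ when $t-s\ge4$.

The functions $N_{g,g+1}$ and $\kappa_g$ count factors with exactly one index in $[g]$ and in $S_g$, respectively. Such a function is constant on the three perfect matchings of $\{a<b<c<d\}$ unless the set splits these four points into two pairs. In that case it is $0$ on the matching formed by these pairs and $2$ on the other two. The set $[g]$ can only produce the split $ab|cd$, and does so when $b\le g<c$. The set $S_g$ never produces $ad|bc$, produces $ac|bd$ exactly when $(b,c)=(g,g+1)$, and never produces $ab|cd$ on four consecutive integers.

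It follows that the functions $N_{st}$ (for $t-s\ge4$), $\frac12\kappa_g$, and $\frac12N_{g,g+1}$ are dual to the elements $\mu_{st}$ (for $t-s\ge4$), $\mu_{g-1,g+2}$, and $\nu_g$. These elements are therefore a basis over $\mathbb{Q}$, and $(m/m')^2$ is a product of them with nonnegative exponents.
\end{proof}

\begin{ex}\label{orders-ex}
The order in Theorem~\ref{MP-thm}(a) is strongly antidiagonal, as is the lexicographic order with $u_{1n}>u_{1,n-1}>\dots>u_{12}>u_{2n}>\dots>u_{23}>\cdots$.

Now compare monomials first by a sum of some of the functions $\kappa_g$, and break ties by one of these two orders. The result is antidiagonal, because $S_g$ never produces the split $ad|bc$. If we use a single $\kappa_g$, then the flips are all of the triples with center $g$, and there is no double arc. If $n\ge6$ and we use $\kappa_2+\kappa_4$, then $u_{12}u_{34}>u_{13}u_{24}$ and $u_{34}u_{56}>u_{35}u_{46}$, so $\{3,4\}$ is a double arc.
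\end{ex}

\begin{rem}
In \cite{MP}, antidiagonal orders are defined through the minors of a generic square matrix $[x_{ij}]$, and $R$ is the subring generated by the $x_{ij}$ with $i>j$. Every order satisfying \eqref{anti-eq} is the restriction of such an order. To extend it, first compare monomials lexicographically in the variables $x_{ij}$ with $i\le j$, listed by decreasing $j-i$. Our counterexamples therefore apply under that convention as well.
\end{rem}

\section{Block Pfaffians}

In this section we define the candidate initial ideals. We then show that they are generated by initial monomials of elements of $\G_z$, for every antidiagonal order.

\subsection{Chains and rainbows}

An \emph{arc} is a set $\{s,t\}\subseteq[n]$ with $s<t$; we call $s$ and $t$ its left and right ends. It \emph{encloses} $\{s',t'\}$ if $s<s'<t'<t$, and \emph{crosses $\{s',t'\}$ from the left} if $s<s'<t<t'$. Two arcs \emph{overlap} if both left ends are smaller than both right ends. A \emph{rainbow} is a set of arcs that is totally ordered by enclosure.

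The arc of a position $(a,b)$ is the set of its two coordinates. For a chain $C$, let $P$ and $Q$ be the sets of arcs of its positions with $a<b$ and with $a>b$, respectively. This identifies chains with pairs of rainbows $(P,Q)$, not both empty, such that all arcs in $P\cup Q$ overlap one another. The set $B$ consists of the right ends in $P$ and the left ends in $Q$. The set $A'$ consists of the left ends in $P\setminus Q$ and the right ends in $Q\setminus P$. The chain is untwisted if and only if no arc of $Q$ crosses an arc of $P$ from the left.

If $P$ and $Q$ are nonempty, then the \emph{middle step} of $C$ is the pair formed by its last position above the diagonal and its first position below. We say that $C$ is \emph{critical of type $(s,g,t)$}, for a triple $(s,g,t)$, if
\[
\{s,g+1\}\in P\cup Q\quad\text{and}\quad\{g,t\}\in P\cup Q.
\]
These two arcs cross, so one lies in $P\setminus Q$ and the other in $Q\setminus P$. Since all arcs overlap, they are the innermost arcs of the two rainbows, and every other arc encloses $\{g,g+1\}$. Thus the type is unique, and $C$ has type $(s,g,t)$ exactly when its middle step is
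\begin{equation}\label{step-eq}
(s,g+1),(t,g)\qquad\text{or}\qquad(g,t),(g+1,s).
\end{equation}
Only the first form occurs if $C$ is untwisted.

\subsection{Monomial generators}

Fix a flip set $F$. A chain $C=(P,Q)$ is \emph{flipped} if it is critical of some type $(s,g,t)\in F$. In this case, form rainbows $\tilde P$ and $\tilde Q$ from $P$ and $Q$ by the replacements
\[
\{s,g+1\}\mapsto\{s,g\}\quad\text{and}\quad\{g,t\}\mapsto\{g+1,t\}.
\]
If $C$ is not flipped, then let $\tilde P=P$ and $\tilde Q=Q$. The \emph{support} of $C$ is $\supp_F(C)=\tilde P\cup\tilde Q$. It depends only on the set $P\cup Q$. Any two arcs of the support overlap, except for the two new arcs of a flipped chain.

\begin{defn}\label{JF-def}
Let $u^F_C=\prod_{\{i,j\}\in\supp_F(C)}u_{ij}$. For $z\in\I_n$, let $J_z^F$ be the ideal generated by the monomials $u_C^F$ of all chains $C$ that are forbidden for $z$.
\end{defn}

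A much smaller set of generators suffices. Call a chain \emph{tight} if it is untwisted and every arc lying in just one of $P,Q$ encloses every arc of $P\cap Q$. Call it \emph{reduced} for $z$ if
\begin{itemize}
\item it is tight;
\item $C\subseteq[i]\times[j]$ and $|C|=r_z(i,j)+1$ for some $i\ge j$; and
\item $|Q|>|P|$ in case it is critical.
\end{itemize}
If $C$ is reduced for $z$, then $f_C\in\G_z$.

\begin{lem}\label{reduce-lem}
If $C$ is forbidden for $z$, then there is a reduced chain $C'$ with $\supp_F(C')\subseteq\supp_F(C)$ that is either not critical or of the same type as $C$. In particular, $J_z^\emptyset=J_z$.
\end{lem}

\begin{proof}
After transposing, assume that $C\subseteq[i]\times[j]$ and $|C|>r_z(i,j)$ with $i\ge j$. We modify $C=(P,Q)$ in three stages, each of which preserves these two conditions.

First suppose that $P\cap Q$ is nonempty, with outermost arc $\gamma$. In each of $\tilde P$ and $\tilde Q$, consider $\gamma$ together with the arcs it encloses. Let $K$ be one of these two sets of largest size. In both $P$ and $Q$, replace $\gamma$ and the arcs it encloses by $K$. The new chain is not critical, is at least as long, and has the same first and last positions. Its support lies in the old support. If $P\cap Q=\emptyset$, then put $K=\emptyset$ and do nothing.

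Next, partially order the arcs of $(P\cup Q)\setminus K$ by $\{s,t\}\le\{s',t'\}$ if $s\le s'$ and $t\le t'$. The antichains are the rainbows, so no three of these arcs are pairwise comparable. Hence the set $Q'$ of maximal arcs and the set $P'$ of remaining arcs are rainbows. Replace $C$ by $(P'\cup K,Q'\cup K)$. This chain is tight, and has the same length and the same arcs. It lies in $[i]\times[j]$ for the following reasons. All left ends are at most $j$ and all right ends are at most $i$. The right ends in $P\supseteq K$ are at most $j$. Finally, each arc of $P'$ is smaller than another arc, and one of these two lies in $P$, so its right end is also at most $j$.

Now repeat the following until the chain is reduced. If it is critical with $|P|\ge|Q|$, then replace it by $(\tilde P,\tilde P)$. This chain lies in $[j]\times[j]$, is at least as long, and is tight and not critical. Otherwise, delete the last position. Deletion preserves tightness and does not make a chain critical. It also preserves the type of a critical chain, since then $|Q|\ge2$. The first operation occurs at most once, so the process ends.
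\end{proof}

\subsection{Initial terms}

\begin{prop}\label{init-prop}
Fix an antidiagonal term order with set of flips $F$. If $C$ is a tight chain, then $\init(f_C)=u_C^F$, and this monomial has coefficient $\pm1$.
\end{prop}

\begin{proof}
Write $C=(P,Q)$ and $K=P\cap Q$. We have $f_C=\sum_M\pm u_M$. Here $M$ runs over the perfect matchings of the disjoint union $A'\sqcup B$ with no edge inside $A'$ and no edge between two copies of one integer, and $u_M$ is the product of the variables of the edges. All $u_M$ have the same multidegree. The arcs of $P\cup Q$ give a matching $M_0$ with $u_{M_0}=u_C$.

We first show that $u_M=u_C$ forces $M=M_0$. Every $M$ has $(|B|-|A'|)/2=|K|$ edges inside $B$. If $u_M=u_C$ then these are the arcs of $K$, whose ends are not in $A'$. Direct the other edges from $A'$ to $B$. Then $M$ and $M_0$ give two orientations of the graph $(P\cup Q)\setminus K$ with the same outdegrees, so it suffices to show that this graph has no cycle. A cycle would alternate between $P$ and $Q$. Both rainbows would then join its smallest vertex to its largest, which is impossible outside $K$. So $u_C$ has coefficient $\pm1$.

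\smallskip
\emph{Suppose $C$ is not critical.} We show that $M_0$ maximizes every statistic in Lemma~\ref{cone-lem}. For $S\subseteq[n]$ let $\deg S=|A'\cap S|+|B\cap S|$.

The number $\kappa_g(u_M)$ is at most $\deg S_g$ and at most $\deg([n]\setminus S_g)$. One of these bounds is attained by $M_0$ unless $S_g$ and its complement each contain an arc of $C$. As those arcs overlap, they would have the form $\{s,g+1\}$ and $\{g,t\}$ with $s<g$ and $t>g+1$, and $C$ would be critical.

Next fix $s<t$, and let $S=[s]$ and $T=\{t,\dots,n\}$. Since every edge meets $B$, we have
\[
N_{st}(u_M)\le\min\{\deg S,\ \deg T,\ |B\cap(S\cup T)|\}.
\]
One of the first two bounds is attained by $M_0$ unless $C$ has an arc $\alpha$ meeting $S$ but not $T$ and an arc $\beta$ meeting $T$ but not $S$. In that case $\alpha$ crosses $\beta$ from the left, so $\alpha\in P\setminus K$ and $\beta\in Q\setminus K$. Each element of $B\cap T$ exceeds the right end of $\alpha$, so it is the right end of an arc of $P$ enclosing $\alpha$. This arc meets $S$, and it is not in $K$ since $C$ is tight. In the same way, each element of $B\cap S$ is the left end of an arc of $Q\setminus K$ that meets $T$. So $M_0$ attains the third bound. We conclude that $\init(f_C)=u_C=u_C^F$.

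\smallskip
\emph{Suppose $C$ is critical of type $(s,g,t)$.} Then $K=\emptyset$ and $g,g+1\in B\setminus A'$, and the matchings are bijections $A'\to B$. Let $S=[g-1]$ and $T=\{g+2,\dots,n\}$, so that
\[
|A'\cap T|=|B\cap S|+1\quad\text{and}\quad|A'\cap S|=|B\cap T|+1.
\]
Choose $M$ with $u_M$ maximal. If $M$ sends some $a\in S$ to $b\in S$, then by counting it sends some $a'\in T$ to $b'\ge g+1$. Exchanging $b$ and $b'$ increases $u_M$, by \eqref{anti-eq} and Lemma~\ref{flip-lem}. So $M$ has no edge inside $S$, and by symmetry none inside $T$. Therefore $M$ maps $A'\cap S$ onto the union of $B\cap T$ and one of $g,g+1$, and maps $A'\cap T$ onto the rest of $B$. By \eqref{anti-eq}, each of these two sets of edges is a rainbow.

Hence $u_M$ is either $u_C$ or the monomial obtained from $u_C$ by interchanging the indices $g$ and $g+1$. This interchange only changes the sign of $f_C=\pm\det(\U_{A'B})$, so both monomials have coefficient $\pm1$. The larger of them is $u_C^F$ by the definition of a flip.
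\end{proof}

\begin{ex}\label{five-ex}
Let $n=5$ and $z=(1,2)(4,5)$. Then $J_z=(u_{14}u_{23},u_{15}u_{23},u_{15}u_{13}u_{24})$, as computed in \cite[\S3.5]{MP}. The last generator comes from the chain $(1,3),(4,2),(5,1)$, which has type $(1,2,4)$. For an antidiagonal order in which this triple is a flip, Proposition~\ref{init-prop} gives
\[
(u_{14}u_{23},\ u_{15}u_{23},\ u_{15}u_{12}u_{34})\subseteq\init(I_z).
\]
The left side differs from $J_z$ by a renaming of variables. It has the same Hilbert function as $I_z$, so equality holds.
\end{ex}

\section{Changing the term order}

We now compare the Hilbert functions of $J_z^F$ and $J_z$. Section~\ref{ind-sect} proves our positive results assuming one combinatorial lemma, which is established in Section~\ref{key-sect}. Throughout, $z\in\I_n$ is fixed and ``forbidden'' means forbidden for $z$.

\subsection{The inductive argument}\label{ind-sect}

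Let $F$ and $F'=F\sqcup\{\tau\}$ be flip sets, where $\tau=(a,p,d)$. Assume that one of the following holds:
\begin{enumerate}
\item[(H1)] The set $F'$ has no double arc.
\item[(H2)] We have $p=n-3$ and $r_z(n,n-2)\le2$.
\end{enumerate}
Name the four arcs
\[
x=\{a,p+1\},\qquad y=\{p,d\},\qquad x'=\{a,p\},\qquad y'=\{p+1,d\}.
\]
Call a chain \emph{neutral} if it is forbidden and not of type $\tau$. A neutral chain has the same support for $F$ as for $F'$.

\begin{lem}\label{key-lem}
Let $C_1$ be a forbidden chain of type $\tau$ and let $C_2$ be a neutral chain. Then
\[
G:=\bigl(\supp_F(C_1)\cup\supp_F(C_2)\bigr)\setminus\{x',y'\}
\]
contains the support of a neutral chain.
\end{lem}

\begin{prop}\label{hilbert-prop}
In this situation, $\dim_\KK(R/J_z^{F'})_k\le\dim_\KK(R/J_z^F)_k$ in every degree $k$.
\end{prop}

\begin{proof}
Let $W_0$ be the ideal generated by the monomials $u_C^F$ of the neutral chains. For a forbidden chain $C$ of type $\tau$, we have $u_C^F=m_Cu_xu_y$ and $u_C^{F'}=m_Cu_{x'}u_{y'}$ for a monomial $m_C$. Let $W$ be the homogeneous ideal generated by $W_0$ and the binomials $m_C(u_{x'}u_{y'}-u_xu_y)$.

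For a term order with $u_xu_y>u_{x'}u_{y'}$, we have $\init(W)\supseteq J_z^F$. For a term order with the opposite inequality, we apply Buchberger's criterion. The S-polynomial of two of the binomials is zero. The S-polynomial of the binomial of $C_1$ and the monomial of $C_2$ is, up to sign,
\[
\operatorname{lcm}(m_{C_1}u_{x'}u_{y'},\,u^F_{C_2})\cdot\frac{u_xu_y}{u_{x'}u_{y'}}.
\]
This monomial is divisible by the variable of every arc of $G$, so it lies in $W_0$ by Lemma~\ref{key-lem}. Hence $\init(W)=J_z^{F'}$ for the second order. Both initial ideals have the Hilbert function of $W$.
\end{proof}

Only some centers matter for a given $z$. Let $\Gamma(z)$ be the set of $g$ for which there are integers $k,l$ with
\begin{equation}\label{gamma-eq}
1\le k<l\le\min\{g,\,n-g-1\}\quad\text{and}\quad r_z(g+l+1,\,g+k)<k+l.
\end{equation}
If $(P,Q)$ is a reduced critical chain whose type has center $g$, then \eqref{gamma-eq} holds with $k=|P|$ and $l=|Q|$. Indeed, the left ends in $Q$ are at most $g$, the last row of the chain is at least $g+l+1$, and its largest column is at least $g+k$. Note that every $g\in\Gamma(z)$ satisfies $2\le g\le n-3$, and that $n-3\in\Gamma(z)$ only if $r_z(n,n-2)\le2$.

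\begin{thm}\label{positive-thm}
Fix an antidiagonal term order with set of flips $F$, and let $F_z$ be the set of flips with center in $\Gamma(z)$. Suppose $F_z$ has no double arc with right end at most $n-4$. Then $\G_z$ is a Gr\"obner basis of $I_z$, and $\init(I_z)=J_z^F=J_z^{F_z}$.
\end{thm}

\begin{proof}
The set $F_z$ is a flip set, and a reduced chain has the same support for $F$ as for $F_z$. By Lemma~\ref{reduce-lem} and Proposition~\ref{init-prop},
\begin{equation}\label{sandwich-eq}
J_z^{F_z}=J_z^F=(\init(f_C):C\text{ is reduced for }z)\subseteq\init(I_z).
\end{equation}
Removing from a flip set a triple $(a,p,d)$ that has $d-a$ maximal for its center leaves a flip set. Remove the elements of $F_z$ one at a time in this way, starting with those of center $n-3$. Hypothesis (H2) holds for these first removals. Afterwards all centers are at most $n-4$. The right end of a double arc is a center, so (H1) holds for the remaining removals. Proposition~\ref{hilbert-prop} and Theorem~\ref{MP-thm}(a) now give
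\[
\dim_\KK(R/J_z^{F_z})_k\le\dim_\KK(R/J_z)_k=\dim_\KK(R/I_z)_k\quad\text{for all }k.
\]
So the containment in \eqref{sandwich-eq} is an equality.
\end{proof}

\begin{cor}\label{cm-cor}
Under the same hypotheses, $R/\init(I_z)$ is reduced and Cohen--Macaulay, and has exactly $|\FP(z)|$ minimal primes.
\end{cor}

\begin{proof}
By Theorem~\ref{MP-thm}, the ring $R/J_z$, and therefore $R/I_z$, is Cohen--Macaulay of degree $|\FP(z)|$. Conca and Varbaro \cite{CV} proved that $R/I$ and $R/\init(I)$ have the same depth whenever $I$ is homogeneous and $\init(I)$ is square-free. So $R/J_z^F$ is Cohen--Macaulay. In particular it is equidimensional, and its degree counts its minimal primes.
\end{proof}

\subsection{The key lemma}\label{key-sect}

We draw a chain $C\subseteq[i]\times[j]$ as a lattice path from the point $(0,j)$ to the point $(i,0)$ with steps $(1,0)$, $(0,-1)$, and $(1,-1)$. The diagonal steps are those from $(s-1,t)$ to $(s,t-1)$ for the positions $(s,t)\in C$. When $C$ is forbidden, we always choose $(i,j)$ with $|C|>r_z(i,j)$. Juxtaposition denotes concatenation of sequences of positions.

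\begin{lem}\label{switch-lem}
Let $C_1,C_2$ be forbidden chains with paths $\pi_1,\pi_2$. Let $e=(s,t)$ be a position of $C_2$, and suppose $\pi_1$ passes through a point $v\in\{(s,t),(s-1,t-1)\}$. Write $C_1=\alpha_1\beta_1$, cut at $v$, and $C_2=\alpha_2\,e\,\beta_2$. Then one of the following holds:
\begin{enumerate}[(a)]
\item One of $\alpha_1\beta_2$ and $\alpha_2\beta_1$ is a forbidden chain.
\item The paths share a point before $v$ and $e$. It cuts each $\alpha_k$ as $\alpha_k'\alpha_k''$, and one of $\alpha_1'\alpha_2''\beta_1$ and $\alpha_2'\alpha_1''\beta_2$ is a forbidden chain.
\item The paths share a point after $v$ and $e$. It cuts each $\beta_k$ as $\beta_k'\beta_k''$, and one of $\alpha_1\beta_2'\beta_1''$ and $\alpha_2\beta_1'\beta_2''$ is a forbidden chain.
\end{enumerate}
\end{lem}

\begin{proof}
Say $\pi_k$ runs from $(0,j_k)$ to $(i_k,0)$. Form $\pi_2^*$ from $\pi_2$ by replacing the diagonal step of $e$ with two unit steps through $v$. Together, $\pi_1$ and $\pi_2^*$ have more than $r_z(i_1,j_1)+r_z(i_2,j_2)$ diagonal steps.

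If $(i_1-i_2)(j_1-j_2)\ge0$, then the definition of $r_z$ gives
\[
r_z(i_1,j_2)+r_z(i_2,j_1)\le r_z(i_1,j_1)+r_z(i_2,j_2).
\]
Exchanging the parts of $\pi_1$ and $\pi_2^*$ after $v$ proves (a).

Otherwise, the endpoints of $\pi_1$ and $\pi_2$ alternate around the boundary of the square $[0,n]^2$, so the paths share a lattice point $v'$. The first coordinate minus the second increases strictly along each path, and $\pi_2$ skips its value at $v$. So $v'$ comes before $v$ on both $\pi_1$ and $\pi_2^*$, or after $v$ on both. Exchanging the parts between $v$ and $v'$ preserves the endpoints of each path, and proves (b) or (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key-lem}]
Supports and flipped chains are taken with respect to $F$. After transposing, write $C_1=\alpha_1\beta_1$, where $\alpha_1$ ends with $X=(a,p+1)$ and $\beta_1$ begins with $Y=(d,p)$. All arcs of $C_1$ lie in $G$. Between these two positions, the path of $C_1$ runs vertically from the point $(a,p)$ to the point $(d-1,p)$. Since $F$ satisfies (F1) and omits $\tau$,
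\begin{equation}\label{max-eq}
\text{the only triple }(s,p,t)\in F'\text{ with }s\le a\text{ and }t\ge d\text{ is }\tau.
\end{equation}

By Lemma~\ref{reduce-lem}, we may assume that $C_2$ is reduced. Its support cannot contain both $x'$ and $y'$, as these do not overlap and $C_2$ is not of type $\tau$. If it contains neither, then there is nothing to prove. Assume that it contains $x'$; we return to $y'$ at the end.

If (H2) holds and $x'$ encloses an arc $\gamma\in G$, then the chain with $P=Q=\{x,\gamma\}$ has length four and lies in $[n]\times[n-2]$. It is neutral and we are done. So under (H2) we assume that $x'$ encloses no arc of $G$.

Let $e$ be the position $(a,p)$. Call a neutral chain \emph{prepared} if it has these properties:
\begin{itemize}
\item its support lies in $G\cup\{x'\}$;
\item it contains $e$, and $e$ is not in the middle step if the chain is flipped; and
\item if $a=p-1$, then $e$ is not immediately followed by a position $(p,c)$ with $c<a$.
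\end{itemize}

\emph{Step 1: either the lemma holds or there is a prepared chain.} There are three ways for $x'$ to lie in the support of $C_2$.

Suppose $C_2$ is flipped and $x'$ is the left arc of its type. By \eqref{max-eq}, the type is $(a,p,d')$ with $d'<d$, so $\{p+1,d'\}\in G$ and $d\ge p+3$. Replace $X$ by $(d',p+1)$ in $C_1$. This gives a forbidden chain with all arcs in $G$. By \eqref{step-eq}, if it is critical then its type has the form $(s,p+1,d')$ with $s<a$. That triple is not in $F'$, since otherwise $F'$ would contain $(p-1,p+1,p+3)$ and $(p-1,p,p+3)$, contrary to (F2). So the new chain is neutral and not flipped, and the lemma holds.

Suppose $C_2$ is flipped and $x'$ is the right arc of its type. Then $x'$ is a double arc of $F'$, so (H2) holds. As $C_2$ is reduced, its rainbow $Q$ has at least two arcs, and so some $\{s,t\}\in G$ encloses $x'$. The chain $(a,p),(p,a),(t,s)$ is forbidden by (H2), and it is prepared.

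Otherwise, after transposing, $C_2$ has the first two properties of a prepared chain. If the third fails, then the middle step is $(p-1,p),(p,c)$ and $C_2$ is not critical. Replacing $(p,c)$ by $(p,p-1)$ gives a prepared chain.

\smallskip
\emph{Step 2: removing $e$.} Let $C=\alpha_2\,e\,\beta_2$ be prepared. We first observe:
\begin{enumerate}
\item[$(*)$] If $(s,c)\in\beta_2$ lies above the diagonal and $t>d$, then no pair $(s,c),(t,c')$ is the middle step of a chain with type in $F'$.
\end{enumerate}
Indeed, $a<s<c<p$. Under (H2) there is no such position, since it would contribute to $G$ an arc enclosed by $x'$. Under (H1), the type would be $(s,c-1,t)$ by \eqref{step-eq}. Then $F'$ would contain $(s,c-1,p)$ and $(c,p,d)$ by (F1), making $\{c,p\}$ a double arc. This proves $(*)$.

Apply Lemma~\ref{switch-lem} to $C_1$ and $C$ with $v=(a,p)$. In case (b) the shared point has first coordinate less than $a$, so it precedes $X$. In case (c) it has second coordinate less than $p$, so it follows $Y$ and has first coordinate at least $d$. Put $\beta_2'=\beta_2$ and $\beta_2''=\emptyset$ in cases (a) and (b). We obtain a forbidden chain of the form
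\[
C'=\gamma\,Y\,\delta\qquad\text{or}\qquad C'=\gamma\,X\,\beta_2'\,\delta.
\]
Here $\gamma$ consists of positions of $\alpha_1$ and $\alpha_2$ in rows less than $a$, and $\delta$ consists of positions of $\beta_1$ and $\beta_2''$ in rows greater than $d$. Every position of $\beta_2''$ is in a row greater than $d$. So if $C$ is flipped, then its middle step lies entirely in $\beta_2'$ by $(*)$.

Suppose $C'=\gamma Y\delta$. If $C'$ is critical, then its type is $(s,p,d)$ with $s<a$, which is not in $F'$ by \eqref{max-eq}.

Suppose $C'=\gamma X\beta_2'\delta$ is critical. If its middle step lies in $\beta_2'$, then this is also the middle step of $C$. If its middle step goes from $\beta_2'$ to $\delta$, then its type is not in $F'$ by $(*)$. The remaining possibility is a middle step $X,(t,c)$ with $c<p$. By \eqref{step-eq} we then have $t=a+1$ and $c<a$, and the type is $(c,a,p+1)$. Since $t<d$, the position $(t,c)$ immediately follows $e$ in $C$. As $C$ is prepared, $a<p-1$. So $C$ has type $(c,a,p)$ with $e$ in its middle step, and hence $(c,a,p)\notin F$. By (F1), the type of $C'$ is not in $F$. It differs from $\tau$ because its center is $a$.

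In all cases $C'$ is neutral. Moreover, either $C$ and $C'$ are flipped with the same middle step, or $C'$ is not flipped and uses no position from a flipped middle step of $C$. Thus the support of $C'$ lies in $G\cup\{x'\}$. It contains $x'$ only if $C'$ contains the position $(p,a)$, which must then come from $C$.

\smallskip
\emph{Step 3: removing $(p,a)$.} Suppose $C'$ contains $(p,a)$. Then $x'$ lies in both rainbows of $C$, so $(p,a)$ is not in a flipped middle step of $C$ or $C'$. If $a=p-1$, then $(p,a)$ is the first position of $\beta_2$, so it immediately follows $X$ in $C'$. Hence the transpose of $C'$ is prepared, and it does not contain $(p,a)$. Applying Step 2 to this transpose gives a neutral chain with support in $G$.

\smallskip
It remains to treat the case when the support of $C_2$ contains $y'$. Consider the half-turn that sends each position $(s,t)$ to $(n+1-s,n+1-t)$ and reverses the order of each chain. It acts on triples by $(s,g,t)\mapsto(n+1-t,n-g,n+1-s)$. It respects types, supports, flip sets, and double arcs, and it interchanges the roles of $x'$ and $y'$.

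Under (H1), Steps 1--3 use only three facts about forbidden chains. The transpose of a forbidden chain is forbidden. A chain is forbidden if it has the same length as a forbidden chain and lies in the smallest rectangle containing that chain. Finally, Lemma~\ref{switch-lem} holds. Each of these statements is invariant under the half-turn. So the same steps apply to $y'$, with $e=(d,p+1)$ and $v=(d-1,p)$.

Hypothesis (H1) is used only in the second case of Step 1 and in $(*)$. In both places it excludes an element of $F'$ with center at most $p-2$. In the argument for $y'$ this becomes an element with center at least $p+2$. Under (H2) we have $p+2=n-1$, and no triple has so large a center. So the argument for $y'$ is valid under (H2) as well.
\end{proof}

\section{Converse results}

\subsection{An obstruction in size eight}

\begin{thm}\label{negative-thm}
Suppose an antidiagonal term order satisfies \eqref{double-eq} for some $3\le a<b\le n-4$. Then $\G_z$ is not a Gr\"obner basis of $I_z$ for $z=(a-2,a-1)(b,b+1)(b+3,b+4)$.
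\end{thm}

\begin{proof}
Apply Lemma~\ref{restrict-lem} with $V=\{a-2,a-1,a,b,b+1,\dots,b+4\}$. We may then assume that $n=8$, that $z=(1,2)(4,5)(7,8)$, and that the set of flips $F$ contains $(1,2,4)$ and $(3,4,6)$.

Here $\hat z=(1,2)(3,9)(4,5)(6,10)(7,8)\cdots$. The pairs counted in Theorem~\ref{MP-thm}(b) are $(i,3)$ for $4\le i\le8$ along with $(7,6)$ and $(8,6)$. So $I_z$ and $\init(I_z)$ have height seven. Abbreviate $\{s,t\}$ as $st$ and let
\[
D=\{16,\,17,\,18,\,23,\,34,\,45\}.
\]
We show that the initial monomial of every nonzero element of $\G_z$ lies in the ideal $(u_{st}:st\in D)$. This suffices, since that ideal has height six.

\smallskip
We first show that these initial monomials lie in $J_z^F$. Let
\[
y_1=(1,2)(4,5)(6,7)\quad\text{and}\quad y_2=(1,2)(3,4)(7,8).
\]
Then $r_z\le r_{y_1}$ with equality when $\min\{i,j\}\le5$, and $r_z\le r_{y_2}$ with equality when $\min\{i,j\}\ge5$. Hence $\G_z\subseteq\G_{y_1}\cup\G_{y_2}$ and $J^F_{y_1}+J^F_{y_2}\subseteq J^F_z$.

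For $n=8$, condition \eqref{gamma-eq} at $g=2$ reads $r(5,3)<3$, and at $g=5$ it reads $r(8,6)<3$. At $g=4$ it asks that $r(7,5)<3$, $r(8,5)<4$, or $r(8,6)<5$. We have
\[
r_{y_1}(7,5)=r_{y_1}(8,5)=4,\qquad r_{y_1}(8,6)=5,\qquad r_{y_2}(5,3)=3,\qquad r_{y_2}(8,6)=4.
\]
So $\Gamma(y_1)\subseteq\{2,3\}$ and $\Gamma(y_2)\subseteq\{3,4\}$. The two triples that produce a double arc have centers differing by at least two. Thus Theorem~\ref{positive-thm} applies to $y_1$ and $y_2$, and gives $\init(I_{y_k})=J^F_{y_k}\subseteq J_z^F$, as needed.

\smallskip
By Lemma~\ref{reduce-lem}, it remains to show that the support of every reduced chain for $z$ meets $D$. We record two facts about rainbows that avoid $D$:
\begin{enumerate}[(i)]
\item If such a rainbow lies in $[6]$ and has at least two arcs, then it is $\{15,24\}$ or $\{26,35\}$.
\item If such a rainbow has at least three arcs, then it avoids the vertex $1$. So it has exactly three arcs, its innermost arc is $46$ or $56$, and its right ends are $6,7,8$.
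\end{enumerate}
Suppose $C=(P,Q)\subseteq[i]\times[j]$ is reduced, with $i\ge j$ and length $q=r_z(i,j)+1$, and that $\tilde P\cup\tilde Q$ avoids $D$. Since $q\le j$ and $C$ avoids the diagonal, the possibilities are:
\[
\begin{array}{c|ccccccc}
j&3&4&4&5\text{ or }6&7&7&8\\
i&\ge3&4&\ge5&\ge j&7&8&8\\ \hline
q&3&3&4&5&5&6&7
\end{array}
\]

Suppose $j\le4$. Then either $i=4$ or $C$ uses every column in $[j]$. In the second case the last position of $C$ is $(t,1)$ for some $t$, and $1t$ is the outermost arc of $Q$. This arc lies in $\tilde Q$, since $|Q|\ge2$ if $C$ is critical, so $t\le5$. In both cases all arcs lie in $[5]$. As $q\ge3$ and the right ends in $\tilde P$ are at most $4$, fact (i) gives $\tilde Q=\{15,24\}$ and $|P|=1$. So $q=3$ and $i\ge5$, which forces $j=3$. If $C$ were flipped, its type would have center $2$, and $\tilde Q$ would have an arc with left end $3$. So $C$ is not flipped, and $P=\{13\}$ because $23\in D$. But then $C$ has type $(1,2,4)\in F$, a contradiction.

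Suppose $j\ge5$. By (ii) we have $q\le6$, so $j\le7$ and therefore $|P|\le2$. Hence $|P|=2$, $|Q|=3$, $q=5$, and $i=8$, which forces $j\le6$. The innermost arc of $\tilde P$ is $24$ or $35$ by (i), and that of $\tilde Q$ is $46$ or $56$. If $C$ is not flipped, then these arcs overlap, so they are $35$ and $46$. But then $C$ has type $(3,4,6)\in F$, a contradiction. If $C$ is flipped, then these arcs have the form $\{s,g\}$ and $\{g+1,t\}$, so they are $24$ and $56$ with $g=4$. But then $P$ contains $15$, which does not enclose $\{g,g+1\}$. This is again a contradiction.
\end{proof}

Theorem~\ref{main2} follows from Theorem~\ref{positive-thm}, Corollary~\ref{cm-cor}, and Theorem~\ref{negative-thm}.

\subsection{Sums of ideals}\label{sum-sect}

We finish by characterizing the term orders that produce the ideals $J_z$.

\begin{proof}[Proof of Theorem~\ref{main1}]
Assume (a). Every flip has center $n-2$, so $F_z=\emptyset$ for all $z$. Theorem~\ref{positive-thm} shows that $\G_z$ is a Gr\"obner basis and that $\init(I_z)=J_z^\emptyset=J_z$. This proves (b) and the last assertion of the theorem.

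Assume (b). Let $v$ range over the involutions with $r_v\le\min(r_y,r_z)$. For each such $v$ we have $I_y+I_z\subseteq I_v$. Theorem~\ref{MP-thm}(c) then gives
\[
\init(I_y+I_z)\subseteq\bigcap_vJ_v=J_y+J_z=\init(I_y)+\init(I_z).
\]
The reverse containment always holds, so (c) follows.

Assume (c). By Lemma~\ref{restrict-lem}, it holds for the restriction of the order to every subring $R_V$. First let $|V|=4$ and identify $V$ with $[4]$. For $y=(1,2)$ and $z=(1,4)(2,3)$, we have
\[
I_y=(u_{12}u_{34}-u_{13}u_{24}+u_{14}u_{23})\quad\text{and}\quad I_z=(u_{12},u_{13}).
\]
Since $u_{14}u_{23}\in I_y+I_z$, condition (c) forces this monomial to be the initial monomial of the Pfaffian. As $V$ is arbitrary, the order is antidiagonal.

Now take $V=\{a,b,c,d,n\}$ with $a<b<c<d<n$, and identify $V$ with $[5]$. Let $y=(1,2)(4,5)$ and $z=(1,3)(2,4)$, so that $I_z=(u_{12})$. The minor $\det(\U_{\{1,4,5\},\{1,2,3\}})\in I_y$ is congruent modulo $u_{12}$ to $\pm u_{13}(u_{15}u_{24}-u_{14}u_{25})$. So $u_{15}u_{13}u_{24}\in\init(I_y+I_z)$, and (c) implies that this monomial lies in $\init(I_y)$. By Example~\ref{five-ex}, the triple $(1,2,4)$ is not a flip of the restricted order. This is the inequality \eqref{strong-eq}, so (a) holds.
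\end{proof}

\end{document}
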